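# STABLE STATIONARY FIELDS RELATED TO TRANSITIVE AND ERGODIC ACTIONS

Claude

*Autonomous unpublished manuscript*

Pipiras and Taqqu [*Ann. Probab.* **32** (2004) 2222–2260] split a stationary symmetric stable process on $\mathbb Z$ or $\mathbb R$ into four independent components. We obtain the finest decomposition of this kind, on every second countable locally compact group: a stationary symmetric stable field is, in exactly one way, a mixture of indecomposable fields. Those coming from transitive actions have a canonical representation and are recognized by a test on the kernel. They comprise the moving average, harmonizable and cyclic fields and one further class. We also show that a single sample path determines the law of the null component, whether or not the field is ergodic, and that no test on the sections of the kernel characterizes mixing.

**1. Introduction.** Let $G$ be a second countable locally compact group with identity $e$ and right Haar measure $\lambda$, and let $\alpha\in(0,2)$. By a *field* we mean a symmetric $\alpha$-stable (S$\alpha$S) random field

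$$\{X(t)\}_{t\in G}\stackrel d=\Big\{\int_S f_t(s)M(ds)\Big\}_{t\in G}\tag{1.1}$$

which is stationary, that is, $X(g\,\cdot)\stackrel d=X$ for all $g\in G$. The control measure $\nu$ of $M$ is $\sigma$-finite on a standard Borel space $S$. The *kernel* $f$ is jointly measurable with values in $\mathbb K=\mathbb R$ or $\mathbb C$, and $f_t\in L^\alpha(\nu)$. The function $f(s):t\mapsto f_t(s)$ is called a *section* of the kernel. The random measure $M$ is invariant in law under $\mathbb U=\{c\in\mathbb K:|c|=1\}$ and is normalized by

$$\mathbb E\exp\Big\{i\,\Re\int u\,dM\Big\}=\exp\Big\{-\int|u|^\alpha d\nu\Big\}.$$

We write $\|\int u\,dM\|^\alpha=\int|u|^\alpha d\nu$.

For $G=\mathbb Z$ or $\mathbb R$, Rosiński (1995) isolated the mixed moving average and harmonizable parts of $X$. Pipiras and Taqqu (2004), Theorem 6.2, added a cyclic part and obtained

$$X\stackrel d=X^D+X^F+X^L+X^{C\setminus P}.\tag{1.2}$$

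The terms are independent and unique in distribution. Each of the first three has its own canonical form and its own test on the sections, and the fourth is the remainder.

Samorodnitsky (2005) divided $X$ into a null part $X^0$ and a positive part $X^+$ and proved that $X$ is ergodic exactly when $X^+=0$. This criterion was extended to $\mathbb Z^d$ and $\mathbb R^d$ by Wang, Roy and Stoev (2013) and to countable amenable groups by Avraham-Re'em (2023). In terms of Lévy measures, Avraham-Re'em and Roy (2026) treat arbitrary groups. Moving average parts in several parameters are studied in Rosiński (2000) and Roy and Samorodnitsky (2008), and dissipative actions of locally compact groups in Avraham-Re'em and Peterzil (2024).

Wang, Stoev and Roy (2012) described all stationary summands of a field on $\mathbb Z^d$ or $\mathbb R^d$. They call a field *indecomposable* if its only independent stationary S$\alpha$S summands are its multiples. They record the question of a direct integral decomposition into indecomposable fields, and answer it for positive fields under a domination hypothesis.

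We strengthen (1.2) in three ways, for every $G$.

1. *The decomposition is complete* (Theorem 3.1). The indecomposable fields $X_z$ with $\|X_z(e)\|=1$ are indexed by a standard Borel space $Z$. For each field $X$ there is exactly one finite measure $m_X$ on $Z$ such that
$$\Big\|\sum_k\theta_kX(t_k)\Big\|^\alpha=\int_Z\Big\|\sum_k\theta_kX_z(t_k)\Big\|^\alpha m_X(dz)\tag{1.3}$$
for all finite families $\theta_k\in\mathbb K$, $t_k\in G$. One formula computes $z$ from a section of any kernel, minimal or not.

2. *One canonical form and one test cover all transitive actions* (Theorem 4.1). The form is a mixture of fields
$$\int_G x(gt)\,M(dg),\qquad x(ht)=\chi(h)x(t)\quad(h\in H),\tag{1.4}$$
where $H$ is a closed subgroup and the control measure counts each coset $Hg$ once. On $\mathbb R$, the subgroups $\{0\}$, $\mathbb R$ and $q\mathbb Z$ give the first three terms of (1.2). On $\mathbb R^2$ there is already a further class.

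3. *The null part is unique given one sample path* (Theorem 5.1). Let $D$ be the empirical distribution of $\Re\sum_k\theta_kX(gt_k)$, $g\in G$, along the path. Then, almost surely,
$$\lim_{r\downarrow0}r^{-\alpha}\int(1-\cos ry)\,D(dy)=\Big\|\sum_k\theta_kX^0(t_k)\Big\|^\alpha.\tag{1.5}$$
In particular, two fields whose laws are merely not mutually singular have equally distributed moving average components.

We also locate the limits of these statements. The first fails for Polish groups that are not locally compact (Example 3.1). The third fails for the positive part (Proposition 5.1). Finally, Dombry and Kabluchko (2017), working with max-stable fields, raised the problem of recognizing mixing from the sections and excluded one candidate test. Theorem 6.1 excludes all tests, for both sum-stable and max-stable fields.

We use a space of paths in place of the minimal representations of Hardin (1982). This point of view is taken from the theory of Lévy and tail measures; see Roy (2007) and Dombry, Hashorva and Soulier (2018). Formula (1.4) is an $L^\alpha$ version of the induced representations of Mackey (1952).

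Section 2 contains the ergodic theory. Sections 3, 4 and 5 prove the three statements above, and Section 6 assembles them. Appendices A and B supply the facts needed about kernels and coset spaces.

**2. Ergodic, positive and null actions.** Fix the weight $w$ of Lemma A.1 and put

$$N(x)=\int_G|x|^\alpha w\,d\lambda,\qquad E=L^\alpha(G,w\lambda),\qquad x^g(t)=x(gt).$$

Let $\mathcal P$ be the space of lines $p=[x]$, $x\in E\setminus\{0\}$. It is Polish, being the quotient of the sphere $\{N=1\}$ by the compact group $\mathbb U$ of isometries. The group $G$ acts continuously on the right by $[x]g=[x^g]$. The function

$$\rho([x],g)=N(x^g)/N(x)$$

is positive and continuous, is bounded when $g$ stays in a compact set, and satisfies $\rho(p,gh)=\rho(p,g)\rho(pg,h)$. Let $\mathcal I$ be the $\sigma$-field of Borel sets that are unions of orbits.

DEFINITION 2.1. A finite measure $\sigma$ on $\mathcal P$ is *conformal* if

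$$\int F(pg)\rho(p,g)\,\sigma(dp)=\int F\,d\sigma\tag{2.1}$$

for all $g\in G$ and Borel $F\ge0$. It is *ergodic* if it is trivial on $\mathcal I$. The set of ergodic conformal probabilities is denoted by $Z$.

Fix a probability $\kappa$ on $G$ that is equivalent to $\lambda$ and invariant under inversion, and put $\kappa_n=n^{-1}\sum_{k=1}^n\kappa^{*k}$. With $a=1\wedge\rho$, define the Metropolis transition kernel

$$QF(p)=F(p)+\int_G a(p,g)\big(F(pg)-F(p)\big)\kappa(dg).$$

Ergodic decompositions for a given cocycle are known; see Greschonig and Schmidt (2000). We include a proof, which also yields an explicit formula.

THEOREM 2.1. *The set $Z$ is Borel. There is a Borel map $\Pi:\mathcal P\to Z\cup\{\partial\}$, constant on orbits, such that $z\{\Pi=z\}=1$ for every $z\in Z$. Here $\partial$ is an extra point. For every conformal $\sigma$,*

$$\Pi(p)=\lim_{n\to\infty}\frac1n\sum_{k=1}^nQ^k(p,\cdot)\quad\text{weakly, for }\sigma\text{-a.e. }p,\tag{2.2}$$

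*and $m=\sigma\circ\Pi^{-1}$ is the only measure on $Z$ with $\sigma=\int z\,m(dz)$.*

PROOF. Let $F$ be a Borel map from $\mathcal P$ to a standard Borel space. Define $F^*(p)$ to be the essential value of $g\mapsto F(pg)$ when this map is a.e. constant, and $\partial$ otherwise. Then $F^*$ is $\mathcal I$-measurable. If $F(pg)=F(p)$ for $\sigma\otimes\kappa$-a.e. $(p,g)$, then $F^*=F$ $\sigma$-a.e.

Let $\sigma$ be a conformal probability. We have $a(p,g)=\rho(p,g)a(pg,g^{-1})$, so (2.1) gives

$$\int a(p,g)F(pg)\,\sigma(dp)=\int a(p,g^{-1})F(p)\,\sigma(dp).$$

Since $\kappa$ is symmetric, $Q$ preserves $\sigma$. If $F\in L^2(\sigma)$ is real and $QF=F$, then

$$\iint a(p,g)\big(F(pg)-F(p)\big)^2\kappa(dg)\sigma(dp)=\int\big(Q(F^2)-2F\,QF+F^2\big)d\sigma=0,$$

so $F=F^*$ a.e. The fixed space of $Q$ is therefore $L^2(\mathcal I)$. By Hopf's ergodic theorem for Markov operators [Krengel (1985)],

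$$\frac1n\sum_{k=1}^nQ^kF\to\mathbb E_\sigma[F\mid\mathcal I]\quad\text{a.e., for }F\in L^1(\sigma).\tag{2.3}$$

Let $\pi(p)$ be the limit in (2.2) when it exists and $\partial$ otherwise. This Borel map does not depend on $\sigma$. Let $\sigma_p$ be a regular conditional probability given $\mathcal I$. Applying (2.3) to a countable convergence determining family gives $\pi(p)=\sigma_p$ a.e. Since $\sigma_{pg}=\sigma_p$ and $\sigma$ is quasi-invariant, also $\pi^*(p)=\sigma_p$ a.e.

In particular, a conformal probability $z$ is ergodic if and only if $z\{\pi^*=z\}=1$. The conformal probabilities form a closed set, so $Z$ is Borel.

Apply (2.1) to $F1_A$ with $A\in\mathcal I$. This shows that, for fixed $F$ and $g$, almost every $\sigma_p$ satisfies (2.1). Using countably many $F$ and $g$, and then continuity in $g$, we see that almost every $\sigma_p$ is conformal. Since $\pi^*$ is $\mathcal I$-measurable, $\sigma_p\{\pi^*=\sigma_p\}=1$ a.e. Hence $\sigma_p\in Z$ a.e.

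Set $\Pi=\pi^*$ where $\pi^*\in Z$ and $\Pi=\partial$ elsewhere. Then $\sigma=\int\sigma_p\,\sigma(dp)=\int z\,m(dz)$. If also $\sigma=\int z\,m'(dz)$, then $z\{\Pi=z\}=1$ forces $m'=\sigma\circ\Pi^{-1}$. $\square$

The proof of (2.3), with $\rho\equiv1$, applies to any measurable probability preserving action of $G$. If $\mathcal J$ is its invariant $\sigma$-field, we get

$$\int_GF(\omega g)\,\kappa_n(dg)\to\mathbb E[F\mid\mathcal J](\omega)\quad\text{a.s., for }F\in L^1.\tag{2.4}$$

Call $z\in Z$ *positive* if some invariant probability is absolutely continuous with respect to $z$, and *null* otherwise. Denote the two classes by $Z_+$ and $Z_0$. Put

$$U_gF(p)=\rho(p,g)^{1/2}F(pg),\qquad \eta_0(p)=\Big(\liminf_{n\to\infty}\int_G\rho(p,g)^{1/2}\kappa_n(dg)\Big)^2.$$

The next lemma plays the role of the Cesàro test of Dombry and Kabluchko (2017) and does not require amenability.

LEMMA 2.1. *If $z\in Z_0$, then $\int U_gF\,\kappa_n(dg)\to0$ in $L^2(z)$ for every $F\in L^2(z)$, and $\eta_0=0$ $z$-a.e. If $z\in Z_+$, then $\eta_0>0$ $z$-a.e. and $\eta_0z$ is finite and invariant. In particular, $Z_0$ and $Z_+$ are Borel.*

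PROOF. By (2.1), $U$ is a unitary representation on $L^2(z)$, and a measure $\eta z$ is invariant exactly when

$$\eta(p)=\rho(p,g)\eta(pg)\quad\text{a.e., for each }g.\tag{2.5}$$

A vector $F$ fixed by $\int U_g\,\kappa(dg)$ is fixed by almost every $U_g$, by strict convexity, and hence by every $U_g$. Then $|F|^2z$ is invariant. So for null $z$ there is no nonzero fixed vector, and the mean ergodic theorem gives the convergence. Taking $F=1$ and an a.e. convergent subsequence gives $\eta_0=0$ a.e.

Now let $\eta z$ be an invariant probability. By (2.5) and ergodicity, $\eta>0$ a.e. Applying (2.4) to $\eta z$, we obtain

$$\int\rho(p,g)^{1/2}\kappa_n(dg)=\eta(p)^{1/2}\int\eta(pg)^{-1/2}\kappa_n(dg)\to\eta(p)^{1/2}\int\eta^{1/2}dz.$$

Thus $\eta_0$ is a.e. a positive multiple of $\eta$. $\square$

From now on $\eta(p)=\eta_0(p)/\int\eta_0\,d\Pi(p)$ on $\Pi^{-1}(Z_+)$. Then $\eta z$ is an invariant probability for every $z\in Z_+$.

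**3. Representation of stationary fields as mixtures of indecomposable fields.** Almost every section of a kernel in (1.1) lies in $E$, because $\int N(f(s))\nu(ds)=\|X(e)\|^\alpha$. We discard the set where $f(s)=0$ in $E$; by Fubini's theorem and Lemma A.2, each $f_t$ vanishes a.e. there. The *spectral measure*

$$\sigma_f(A)=\int_S1_A([f(s)])\,N(f(s))\,\nu(ds),\qquad A\subset\mathcal P,\tag{3.1}$$

depends only on the law of $X$ and determines that law (Lemma A.3). We also denote it by $\sigma_X$.

Choose, in a Borel way, $x_p\in p$ with $N(x_p)=1$, together with a jointly Borel version of $(p,t)\mapsto x_p(t)$. Define $c(p,g)$ by $x_p^g=c(p,g)x_{pg}$. Then $c$ is a Borel cocycle with $|c|^\alpha=\rho$. The operators $T_gF(p)=c(p,g)F(pg)$ satisfy $T_gT_h=T_{gh}$, and they are isometries of $L^\alpha(\sigma)$ for every conformal $\sigma$.

PROPOSITION 3.1. *The map $X\mapsto\sigma_X$ is a bijection from laws of fields onto conformal measures, and it takes independent sums to sums. The field with spectral measure $\sigma$ has a kernel on $(\mathcal P,\sigma)$ of the form*

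$$\varphi_t=T_t\varphi_e,\qquad\text{with }\varphi(p)=x_p\text{ in }E\text{ for }\sigma\text{-a.e. }p.\tag{3.2}$$

PROOF. The kernel $(f_{gt})_{t\in G}$ has sections $f(s)^g$ and represents $X$. Equality of its spectral measure with $\sigma_f$ is (2.1). Additivity follows by taking disjoint unions of the spaces $S$.

Let $\sigma$ be conformal and put $\xi_t(p)=x_p(t)$. By the definition of $c$ and Fubini's theorem, $\xi_{gt}=T_g\xi_t$ $\sigma$-a.e. for a.e. $(g,t)$. Fix $t_0$ for which this holds for a.e. $g$, and set $\varphi_t=T_{tt_0^{-1}}\xi_{t_0}$. Then $\varphi_t=\xi_t$ $\sigma$-a.e. for a.e. $t$, which gives (3.2). The integral $\int|\varphi_t|^\alpha d\sigma$ is constant in $t$, and its average against $w\lambda$ is $\sigma(\mathcal P)<\infty$. Since $\varphi_{gt}=T_g\varphi_t$, the kernel $\varphi$ defines a stationary field. Its spectral measure is $\sigma$. $\square$

For $z\in Z$, let $X_z$ be the field with spectral measure $z$. The *mixing measure* of $X$ is $m_X=\sigma_X\circ\Pi^{-1}$.

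THEOREM 3.1. (a) *The map $X\mapsto m_X$ is a bijection from laws of fields onto finite measures on $Z$, and it takes independent sums to sums.*

(b) *The $X_z$ are, in law, exactly the indecomposable fields with $\|X(e)\|=1$.*

(c) *The measure $m_X$ is the only one that satisfies* (1.3).

(d) *For any kernel $f$ of $X$ and any Borel $B\subset Z$, the integral of $f_t$ with respect to $M$ over $\{s:\Pi([f(s)])\in B\}$ is a stationary field with mixing measure $m_X|_B$.*

PROOF. Part (a) combines Theorem 2.1 and Proposition 3.1. Since $m_{cX}=|c|^\alpha m_X$, a nonzero field is indecomposable exactly when every measure dominated by $m_X$ is a multiple of $m_X$. This means that $m_X$ is carried by one point, and (b) follows.

For (c), note first that the integrand in (1.3) is Borel in $z$. Indeed, by Lemma A.2 it is a limit of averages of $\int|\sum_k\theta_kx_p(t_k')|^\alpha z(dp)$ over $t_k'$ near $t_k$. Take the kernel (3.2) for $\sigma_X$. For $m_X$-a.e. $z$ we have $\varphi(p)=x_p$ $z$-a.e., so the same kernel on $(\mathcal P,z)$ represents $X_z$. Integrating $|\sum_k\theta_k\varphi_{t_k}|^\alpha$ against $\sigma_X=\int z\,m_X(dz)$ gives (1.3). If $m'$ also satisfies (1.3), then the field with mixing measure $m'$ has the law of $X$, so $m'=m_X$.

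In (d), the restricted kernel has spectral measure $\int_Bz\,m_X(dz)$. Apply Lemma A.3. $\square$

Local compactness cannot be dropped from Theorem 3.1.

EXAMPLE 3.1. Let $G$ be the Polish group of Borel subsets of $[0,1)$ modulo null sets, under symmetric difference. With Lebesgue control measure, put

$$X(A)=\int_0^1(-1)^{1_A(s)}M(ds).$$

This field is stationary and continuous in probability. Suppose that it were a mixture, in the sense of (1.3), of normalized indecomposable fields $Y$ that are continuous in probability.

Restrict all fields to the countable dense subgroup $G_0$ of finite unions of dyadic intervals. A stationary summand of $Y|_{G_0}$ has increments of no greater scale than those of $Y$, so it extends by continuity to a summand of $Y$. Hence $Y|_{G_0}$ is indecomposable. Its index in the space $Z$ of the discrete group $G_0$ depends measurably on $Y$, because countably many scale parameters separate the points of $Z$.

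By Theorem 3.1(c) for $G_0$, almost every $Y|_{G_0}$ has the form $(-1)^{1_A(s)}\xi$ for some $s$ and some S$\alpha$S variable $\xi$. Such a field is discontinuous along dyadic intervals shrinking to $s$, a contradiction.

**4. Characterization of mixed induced moving averages.** We now find the $z\in Z$ that are carried by one orbit. Appendix B defines the modulus $\delta_H$, the cutoffs $\beta$ and the integral $I_H$ over $H\backslash G$. For $G=\mathbb R$ and $H=q\mathbb Z$, the moduli equal $1$, the function $1_{[0,q)}$ is a cutoff, and $I_H$ is the integral over a period.

DEFINITION 4.1. A Borel function $x:G\to\mathbb K$ is *admissible* for a closed subgroup $H$ if there are scalars $\chi(h)$, $h\in H$, such that

$$x^h=\chi(h)x\ \text{ a.e.},\qquad|\chi(h)|^\alpha=\frac{\delta_H(h)}{\delta_G(h)},\qquad0<I_H(|x|^\alpha)<\infty.\tag{4.1}$$

The field (1.4) with control measure $\beta\lambda$, where $\beta$ is a cutoff for $H$, is then an *induced moving average*. A *mixed induced moving average* is a field

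$$\int_{V\times G}x(v,gt)\,M(dv,dg),\qquad\text{with control measure }\beta(v,g)\,\mu(dv)\lambda(dg).\tag{4.2}$$

Here $(V,\mu)$ is a standard $\sigma$-finite space, $x$ and $\beta$ are Borel, and $\iint|x|^\alpha\beta\,d\mu\,d\lambda<\infty$. Each $x(v,\cdot)$ is admissible for some $H_v$ having $\beta(v,\cdot)$ as a cutoff.

These fields are stationary by the right invariance of $I_H$, applied to $g\mapsto|\sum_k\theta_kx(gt_k)|^\alpha$. For $p=[x]\in\mathcal P$, let

$$H(x)=H(p)=\{h\in G:x^h\text{ is a multiple of }x\}.$$

This is the stabilizer of $p$, so it is closed.

LEMMA 4.1. *For $p=[x]$ with $N(x)=1$, the following are equivalent:*

(a) *$x$ is admissible for some closed subgroup;*

(b) *the orbit $pG$ carries a conformal probability;*

(c) *$\Pi(p)\in Z$ and $\Pi(p)(pG)=1$;*

(d) *$x$ is admissible for $H=H(x)$.*

*In that case $\Pi(p)$ is the only conformal probability on $pG$, and for a suitable normalization of the Haar measure of $H$,*

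$$\int F\,d\Pi(p)=I_H\big(F(p\,\cdot)\rho(p,\cdot)\big),\qquad F\ge0.\tag{4.3}$$

PROOF. Clearly (c) implies (b) and (d) implies (a). Under (a), the sections of the kernel in (1.4) are the functions $x^g$. Its spectral measure is thus a nonzero conformal measure on $pG$, which gives (b).

Assume (b) and let $z$ be such a probability. It is ergodic, so $z\{\Pi=z\}=1$. Since $\Pi$ is constant on $pG$, we have $\Pi(p)=z$. This proves (c) and uniqueness.

To prove (d), identify $pG$ with $H\backslash G$ through the continuous injection $Hg\mapsto pg$. In the notation (B.1), define a nonzero Radon measure $\tilde z$ on $G$ by $\int\Phi\,d\tilde z=\int\Phi^\sharp dz$. Put $\Psi=(\Phi/\rho(p,\cdot))^\sharp$. The cocycle identity and (2.1) give, for $u\in G$,

$$\int\frac{\Phi(gu)}{\rho(p,g)}\,\tilde z(dg)=\int\Psi(qu)\rho(q,u)\,z(dq)=\int\Psi\,dz.$$

Hence $\tilde z/\rho(p,\cdot)$ is a right Haar measure. We normalize $\lambda_H$ so that $\tilde z=\rho(p,\cdot)\lambda$.

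Let $h\in H$ and write $x^h=\chi(h)x$, so that $\rho(p,hg)=|\chi(h)|^\alpha\rho(p,g)$. The definition of $\tilde z$ gives $\tilde z(hA)=\delta_H(h)\tilde z(A)$. The formula just obtained gives $\tilde z(hA)=|\chi(h)|^\alpha\delta_G(h)\tilde z(A)$. This proves the second condition in (4.1).

Taking $\Phi=F(p\,\cdot)\beta$ with $\beta^\sharp\equiv1$ gives (4.3). For $F=1$, Tonelli's theorem and right invariance yield

$$1=\int_GI_H\big(|x(\cdot\,t)|^\alpha\big)w(t)\lambda(dt)=I_H(|x|^\alpha).\qquad\square$$

Let $\mathcal P_I$ be the invariant set of points described in Lemma 4.1. It is Borel by (c), because $\{(p,q):q\in pG\}$ is a countable union of closed sets. Put $Z_I=\{z:z(\mathcal P_I)=1\}$.

THEOREM 4.1. *For a field $X$ with an arbitrary kernel $f$, the following are equivalent:*

(a) *$X$ is, in law, a mixed induced moving average;*

(b) *$f(s)$ is admissible for $H(f(s))$ for $\nu$-a.e. $s$;*

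(c) *$m_X$ is carried by $Z_I$.*

*In* (4.2) *one can then take $\mu=m_X$, $\Pi([x(z,\cdot)])=z$ and $H_z=H(x(z,\cdot))$. Two induced moving averages of equal scale, built on $x$ and $x'$, have the same law if and only if $x'$ is a multiple of some $x^g$.*

PROOF. Both (b) and (c) say that $\sigma_X$ is carried by $\mathcal P_I$. This holds for the kernel in (4.2), by Lemma 4.1. So (a) implies (b) and (c).

Assume (c). For each $z\in Z_I$, the set $\mathcal P_I\cap\{\Pi=z\}$ is nonempty. By the Jankov–von Neumann theorem [Kechris (1995), Theorem 18.1], we can choose a point $p(z)$ in it, in a Borel way after removing an $m_X$-null set.

Let $\kappa^z$ be the image of $\kappa$ under $g\mapsto p(z)g$. By (4.3), $z\ll\kappa^z$. The densities $R_z=dz/d\kappa^z$ can be chosen jointly Borel, as limits of ratios over a generating sequence of finite partitions. Put

$$x(z,g)=x_{p(z)}(g),\qquad\beta(z,g)=\frac{R_z(p(z)g)}{\rho(p(z),g)}\,\frac{d\kappa}{d\lambda}(g).$$

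Fix $z$ and abbreviate $p=p(z)$, $H=H(p)$, $\beta=\beta(z,\cdot)$. The definition of $\beta$, followed by (B.2) and (4.3), gives

$$\int F\,dz=\int_GF(pg)\rho(p,g)\beta(g)\,\lambda(dg)=I_H\big(F(p\,\cdot)\rho(p,\cdot)\beta^\sharp\big)=\int F\beta^\sharp dz.$$

Hence $\beta^\sharp=1$ $z$-a.e. By (4.3) and the last sentence of Appendix B, $\beta^\sharp=1$ $\lambda$-a.e., so $\beta$ is a cutoff. The first equality shows that the corresponding induced moving average has spectral measure $z$. Thus (4.2) with $\mu=m_X$ has spectral measure $\sigma_X$, which proves (a).

The last assertion holds because the normalized spectral measure of (1.4) is the only conformal probability on $[x]G$. $\square$

We say that $H$ has *finite covolume* if $H\backslash G$ carries an invariant probability.

PROPOSITION 4.1. (a) *A function $x\in E\setminus\{0\}$ lies in $L^\alpha(G,\lambda)$ if and only if $[x]\in\mathcal P_I$ and $H(x)$ is compact.*

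(b) *For $p\in\mathcal P_I$, the measure $\Pi(p)$ is positive if and only if $H(p)$ has finite covolume.*

(c) *Let $G$ be abelian and let $f$ be a kernel of a field. For a.e. $s$, the function $|f(s)|$ is invariant under $H_s=H(f(s))$. Hence the test in Theorem* 4.1(b) *reads*

$$\int_{G/H_s}|f_t(s)|^\alpha dt<\infty.$$

*It is automatically satisfied when $G/H_s$ is compact.*

PROOF. (a) For compact $H$, the homomorphisms $|\chi|$, $\delta_H$ and $\delta_G$ equal $1$ on $H$, and a constant is a cutoff. So admissibility means $x\in L^\alpha(\lambda)$. It remains to see that $x\in L^\alpha(\lambda)$ forces $H(x)$ to be compact. Left translation by $h\in H(x)$ multiplies the finite measure $|x|^\alpha\lambda$ by a constant, which must be $1$. If a compact set $K$ has more than half of the mass, then $hK$ meets $K$. Hence $H(x)\subset KK^{-1}$.

(b) One direction is immediate. Conversely, an invariant probability on $pG$ equals its average under $\kappa$. It is therefore absolutely continuous with respect to the image of $\kappa$ under $g\mapsto pg$, and this image is equivalent to $\Pi(p)$ by (4.3).

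(c) The closed set $\{(h,c):x^h=cx\}\subset G\times\mathbb K$ is now the same along each orbit. The points $[x]$ for which it meets a given compact set form a closed invariant subset of $\mathcal P$. Countably many compact sets suffice to distinguish closed sets, so $(H,\chi)$ is $z$-a.e. constant for each $z\in Z$. Taking $F=1$ and $g=h\in H$ in (2.1) gives $|\chi(h)|=1$. The final claim holds because $|x|^\alpha$ is locally integrable for $x\in E$. $\square$

EXAMPLE 4.1. Let $G=\mathbb R^2$, $v_\phi=(\cos\phi,\sin\phi)$ and $0\ne k\in L^\alpha(\mathbb R)$. With Lebesgue control measure, put

$$X(t)=\int_0^\pi\!\!\int_{\mathbb R}k(u+t\cdot v_\phi)\,M(du,d\phi).$$

This is a mixed induced moving average whose stabilizers are the lines $v_\phi^\perp$. They are neither compact nor of finite covolume. Thus $X$ has no moving average summand and no positive summand.

EXAMPLE 4.2. Let $G=SL_2(\mathbb R)$, regard $v_\phi$ as a row vector, and put

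$$X(t)=\int_0^\pi|v_\phi t|^{-2/\alpha}M(d\phi).$$

This field is stationary, because $|v_\phi g|^{-2}$ is the Jacobian of the action of $g$ on the projective line. The lines spanned by its sections form one orbit, a copy of the projective line, which has no invariant probability. So $X$ is null, and hence ergodic, although the orbit is compact. On $\mathbb Z$ and $\mathbb R$, compact orbits exclude ergodicity [Pipiras and Taqqu (2004), Theorem 4.2].

**5. Characterization of the null component by one sample path.** Let $X^0$ and $X^+$ be independent fields with mixing measures $m_X|_{Z_0}$ and $m_X|_{Z_+}$. Denote their spectral measures by $\sigma^0$ and $\sigma^+$. Fields are continuous in probability (Lemma A.2), and we take measurable versions.

THEOREM 5.1. *Fix finitely many $\theta_k\in\mathbb K$ and $t_k\in G$, and put $R(g)=\Re\sum_k\theta_kX(gt_k)$. Almost surely, the measures $\kappa_n\circ R^{-1}$ converge weakly to a probability $D$, and* (1.5) *holds.*

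PROOF. The assertion concerns countably many integrals $\int F(R(g))\kappa_n(dg)$ with bounded $F$. Their joint moments depend only on the law of $X$. We may therefore take $R=R^0+R^+$, with any independent measurable versions of the two parts. Let $\varphi$ be the kernel (3.2) of $\sigma_X$, and put

$$u=\sum_k\theta_k\varphi_{t_k},\qquad\tau=\int|u|^\alpha d\sigma^0=\Big\|\sum_k\theta_kX^0(t_k)\Big\|^\alpha.$$

STEP 1. *Existence of $D$.* Let $g_1,g_2,\dots$ be i.i.d. with law $\kappa$, independent of $R$. The sequence $R(g_1\cdots g_k)$ is stationary, so its empirical distributions converge weakly a.s. Integrating over the $g_k$ gives the limit $D$. In the same way, $R^+$ has a limit $D^+$.

STEP 2. *The null part.* By homogeneity,

$$\big||y-y'|^\alpha-|y|^\alpha-|y'|^\alpha\big|\le C|yy'|^{\alpha/2},\qquad y,y'\in\mathbb K.\tag{5.1}$$

With $F=|u|^{\alpha/2}$, it follows that

$$\big|\operatorname{Cov}(e^{irR^0(g)},e^{irR^0(g')})\big|\le C|r|^\alpha\langle U_gF,U_{g'}F\rangle_{L^2(\sigma^0)}.$$

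By independence,

$$\mathbb E\Big|\int\big(e^{irR^0(g)}-e^{-\tau|r|^\alpha}\big)e^{irR^+(g)}\kappa_n(dg)\Big|^2\le C|r|^\alpha\Big\|\int U_gF\,\kappa_n(dg)\Big\|_{L^2(\sigma^0)}^2.$$

The right side tends to $0$, by Lemma 2.1 and dominated convergence in $z$. Thus, almost surely, the characteristic functions satisfy $\widehat D(r)=e^{-\tau|r|^\alpha}\widehat{D^+}(r)$ for all rational $r$, and hence for all $r$. It remains to prove that

$$\int 1\wedge(ry)^2\,D^+(dy)=o(r^\alpha)\quad\text{a.s. as }r\downarrow0.\tag{5.2}$$

By monotonicity we may restrict $r$ to the values $2^{-n}$. We may also assume $X^+\neq0$ and rescale so that $m_X(Z_+)=1$.

STEP 3. *A series for the positive part.* The measure $\mu=\eta\sigma^+$ is an invariant probability. Let $\Gamma=(\Gamma_j)$ be the arrival times of a unit rate Poisson process. Independently, take i.i.d. signs $\varepsilon_j$, uniform elements $\zeta_j$ of $\mathbb U$, and points $p_j$ with law $\mu$. Let $g\in G$ act on these sequences by

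$$(\zeta_j,p_j)\mapsto\big(\zeta_jc(p_j,g)/|c(p_j,g)|,\ p_jg\big),$$

leaving $\Gamma_j$ and $\varepsilon_j$ fixed. This action preserves the probability. Let $\mathcal J$ be its invariant $\sigma$-field, and put

$$v=u/\eta^{1/\alpha},\qquad W_j=\Re(\zeta_jv(p_j)),\qquad\Xi=\sum_j\varepsilon_j\Gamma_j^{-1/\alpha}W_j.$$

By (2.5), $W_j\circ g=\Re\big(\zeta_jT_gu(p_j)/\eta(p_j)^{1/\alpha}\big)$ a.s. By LePage's theorem, a series of this form converges a.s. to an S$\alpha$S variable whose scale is a fixed multiple of $(\mathbb E|W_1|^\alpha)^{1/\alpha}$ [Samorodnitsky and Taqqu (1994), Theorem 1.4.2]. Applied to linear combinations, this shows that $\{\Xi\circ g\}$ is a version of a positive multiple of $R^+$. In view of (2.4), relation (5.2) becomes

$$\mathbb E[1\wedge(r\Xi)^2\mid\mathcal J]=o(r^\alpha)\quad\text{a.s.}$$

Introduce

$$a_j=r\Gamma_j^{-1/\alpha},\qquad z_j=\Pi(p_j),\qquad d_z(a)=\int(1\wedge|av|^2)\,\eta\,dz,$$

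$$\xi_j=a_jW_j1\{a_j|v(p_j)|\le1\},\qquad b_{ij}=\mathbb E[\xi_i\xi_j\mid\mathcal J].$$

For $m_X$-a.e. $z\in Z_+$ we have $\int|\varphi_t|^\alpha dz=1$ for all $t$. Therefore, with a constant independent of $z$,

$$\int|v|^\alpha\eta\,dz\le C,\qquad d_z(a)\le Ca^\alpha.\tag{5.3}$$

The $J$th partial sum $\Xi_J$ of $\Xi$ satisfies

$$1\wedge(r\Xi_J)^2\le\sum_{j\le J}1\{a_j|v(p_j)|>1\}+\Big(\sum_{j\le J}\varepsilon_j\xi_j\Big)^2\le\sum_{j\le J}1\wedge|a_jv(p_j)|^2+\sum_{\substack{i,j\le J\\ i\ne j}}\varepsilon_i\varepsilon_j\xi_i\xi_j.$$

By (2.4) and the ergodicity of $\eta z$, we have $\mathbb E[1\wedge|a_jv(p_j)|^2\mid\mathcal J]=d_{z_j}(a_j)$. Letting $J\to\infty$, we get $\mathbb E[1\wedge(r\Xi)^2\mid\mathcal J]\le A(r)+B(r)$, where

$$A(r)=\sum_jd_{z_j}(a_j),\qquad B(r)=\liminf_{J\to\infty}\Big|\sum_{\substack{i,j\le J\\ i\ne j}}\varepsilon_i\varepsilon_jb_{ij}\Big|.$$

We estimate both terms conditionally on $\Gamma$, using $\Gamma_j/j\to1$.

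STEP 4. *The term $A$.* For $y\ge0$ we have $\sum_j1\wedge(y^2\Gamma_j^{-2/\alpha})\le C(\Gamma)(y^\alpha\wedge y^2)$. By dominated convergence,

$$\mathbb E[A(r)\mid\Gamma]\le C(\Gamma)\int|rv|^\alpha\wedge|rv|^2\,d\mu=o(r^\alpha).$$

Summing two geometric series gives $\sum_n(2^{-n}b)^{-\alpha}\big(1\wedge(2^{-n}by)^2\big)\le Cy^\alpha$, uniformly in $b>0$. So (5.3) implies $\sum_n2^{n\alpha}d_{z_j}(2^{-n}\Gamma_j^{-1/\alpha})\le C/\Gamma_j$. Since the $z_j$ are independent,

$$\sum_n\operatorname{Var}\big(2^{n\alpha}A(2^{-n})\mid\Gamma\big)\le C^2\sum_j\Gamma_j^{-2}<\infty.$$

Hence $2^{n\alpha}A(2^{-n})\to0$ a.s.

STEP 5. *The term $B$.* The conditional Cauchy–Schwarz inequality and (5.3) give $|b_{ij}|\le C(a_ia_j)^{\alpha/2}$. Also $|\xi_j|\le|a_jv(p_j)|^{\alpha\wedge1}$, so for $i\ne j$,

$$\mathbb E[|b_{ij}|\mid\Gamma]\le\mathbb E[|\xi_i|\mid\Gamma]\ \mathbb E[|\xi_j|\mid\Gamma]\le C(a_ia_j)^{\alpha\wedge1}.$$

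Thus $\mathbb E[b_{ij}^2\mid\Gamma]\le C(a_ia_j)^\gamma$, where $\gamma=\alpha/2+(\alpha\wedge1)$. Note that $\gamma>\alpha$, because $\alpha<2$.

By (2.4), $b_{ij}$ does not depend on the signs. Orthogonality and Fatou's lemma now give

$$\mathbb E[B(r)^2\mid\Gamma]\le2\sum_{i\ne j}\mathbb E[b_{ij}^2\mid\Gamma]\le Cr^{2\gamma}\Big(\sum_j\Gamma_j^{-\gamma/\alpha}\Big)^2.$$

Hence $\sum_n\big(2^{n\alpha}B(2^{-n})\big)^2<\infty$ a.s., and (5.2) follows. $\square$

Theorem 5.1 contains the criterion for ergodicity recalled in Section 1. Indeed, by the mean ergodic theorem, $X$ is ergodic exactly when every such $D$ is the law of $R(e)$. This holds if $X^+=0$, by Step 2, and only then, by (1.5).

In the next two statements, laws are taken on the space $L^0(G)$ of measurable paths.

COROLLARY 5.1. *If the laws of two fields $X$ and $Y$ are not mutually singular, then $m_X=m_Y$ on $Z_0$.*

PROOF. The left side of (1.5) is a measurable function of the path, the same for both fields, and it is a.s. constant under each law. The two constants must agree. Hence $X^0\stackrel d=Y^0$, and Theorem 3.1 applies. $\square$

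The positive part behaves differently. As in Step 3, every positive field can be written as

$$V=\sum_j\Gamma_j^{-1/\alpha}Y_j,\tag{5.4}$$

where the $Y_j$ are independent copies of a measurable stationary process $Y$, with $\mathbb U$-invariant law and $\mathbb E|Y(e)|^\alpha<\infty$. Under a slightly stronger moment condition, $V$ can be hidden.

PROPOSITION 5.1. *Suppose that $\mathbb E\big[|Y(e)|^\alpha\log^+|Y(e)|\big]<\infty$ in* (5.4). *Then there is a field $W$, independent of $V$, such that the laws of $W$ and $W+V$ are not mutually singular.*

PROOF. Let $Y^{c,b}=\sum_rrY_r$, where $r$ runs in decreasing order through a Poisson process on $(0,b)$ of intensity $c\alpha r^{-1-\alpha}dr$, and the $Y_r$ are independent copies of $Y$. Then $V\stackrel d=Y^{1,\infty}$ and $c^{1/\alpha}Y^{1,1}\stackrel d=Y^{c,c^{1/\alpha}}$.

The integral of $|y|^\alpha1\{|y|>1\}$ against the Lévy measure of $Y^{1,1}(e)$ equals $\alpha\mathbb E[|Y(e)|^\alpha\log^+|Y(e)|]$. Finiteness of this integral is equivalent to $\mathbb E|Y^{1,1}(e)|^\alpha<\infty$ [Sato (1999), Theorem 25.3]. So $W=\sum_j\Gamma_j^{-1/\alpha}Y_j^{1,1}$, built independently of $V$, is a field.

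Write $W'$ for the sum over $j\ge2$, and put $c=1/\Gamma_1$. With summands that are independent given $\Gamma$,

$$W\stackrel d=W'+Y^{c,c^{1/\alpha}},\qquad W+V\stackrel d=W'+Y^{c,c^{1/\alpha}}+Y^{1,\infty}.$$

Let $\mathcal L$ be the law of $W'+Y^{c+1,c^{1/\alpha}}$. Given $\Gamma$, the event that the displayed Poisson sums have no point above $c^{1/\alpha}$ has positive probability. Conditioning on it shows that $\mathcal L$ is absolutely continuous with respect to the law of $W+V$. In the same way, $\mathcal L$ is absolutely continuous with respect to the law of $W'+Y^{c+1,(c+1)^{1/\alpha}}$.

The latter law is absolutely continuous with respect to that of $W$. Indeed, given $(\Gamma_j)_{j\ge2}$, the variable $c$ has a positive density on $(1/\Gamma_2,\infty)$, so its law dominates that of $c+1$. Thus the laws of $W$ and $W+V$ both dominate $\mathcal L$. $\square$

We do not determine exactly which features of the positive part are visible in one path. Some are visible in special models; see Hoang and Spodarev (2022) for harmonizable processes.

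**6. Complete decomposition of stationary stable fields.** We first ask which classes of fields can be recognized in the manner of (1.2). A class has a *kernel test* if there is a set $\mathcal A$ of functions on $G$ with the following property: a field with kernel $f$ belongs to the class exactly when $f(s)\in\mathcal A$ for a.e. $s$. The test is *Borel* if $\mathcal A=\{x:[x]\in A\}$ for a Borel set $A\subset\mathcal P$.

THEOREM 6.1. (a) *The classes with a Borel kernel test are exactly the classes $\{X:m_X\text{ is carried by }B\}$, with $B\subset Z$ Borel.*

(b) *For $G=\mathbb Z^d$ or $\mathbb R^d$, the mixing fields have no kernel test, Borel or otherwise. The same is true of mixing max-stable fields and their spectral functions.*

PROOF. (a) Given $A$, take $B=\{z:z(A)=1\}$. Given $B$, take $A=\Pi^{-1}(B)$.

(b) We apply a random linear change of time to an example of the kind given by Kabluchko and Schlather (2010). Let

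$$\gamma_0(u)=\sum_{k\ge1}\big(1-\cos(2\pi u/2^k)\big),\qquad\gamma(t)=\sum_{i=1}^d\gamma_0(t_i).$$

Let $B$ be a continuous centered Gaussian process on $\mathbb R^d$ with stationary increments and variance $\gamma$. On its probability space put

$$f_t=\exp\{(B(t)-\gamma(t)/2)/\alpha\}.$$

Under the probability with density $f_h^\alpha$, the process $(f_{t+h}/f_h)_t$ has the original law of $f$, by the Cameron–Martin formula. Hence $f$ is the kernel of a stationary field. Also $\mathbb E(f_{t+h}f_h)^{\alpha/2}=e^{-\gamma(t)/8}$.

For an invertible matrix $L$, the field with kernel $(f_{Lt})_{t\in G}$ is not mixing. To see this, choose $t_n\in G$ with $Lt_n-(2^n,0,\dots,0)$ bounded. The value $\gamma_0(2^n)$ does not depend on $n$, and $\sqrt\gamma$ is subadditive, so $\gamma(Lt_n)$ is bounded. Along a subsequence, the values of the field at $0$ and $t_n$ converge jointly in law to a pair with strictly positive kernels. Such a pair is dependent.

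Now let $L$ have independent entries uniform on $[0,1]$, and let $X$ have the kernel $F_t(\omega,L)=f_{Lt}(\omega)$ on the product space. We claim that $X$ is mixing.

Let $u$ be uniform on $[0,2^n]$. Up to null sets, the event $\cos(2\pi u/2^k)\le0$ says that the binary digits of $u$ of weights $2^{k-1}$ and $2^{k-2}$ differ. For $1\le k\le n$ these events are independent and have probability $1/2$. So the average of $e^{-\gamma_0/8}$ over $[0,2^n]$ is at most $((1+e^{-1/8})/2)^n$. The first coordinate of $Lt$ has a density bounded by $1/|t|_\infty$ and supported in $[-d|t|_\infty,d|t|_\infty]$. Therefore

$$\mathbb E(F_{t+h}F_h)^{\alpha/2}=\mathbb Ee^{-\gamma(Lt)/8}\to0\qquad\text{as }t\to\infty.\tag{6.1}$$

By (5.1) and (6.1), the covariance of $\exp\{i\Re\sum_k\theta_kX(t_k)\}$ and $\exp\{i\Re\sum_l\theta_l'X(t+t_l')\}$ tends to $0$. These exponentials span a dense subspace of $L^2$, which proves the claim.

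If $\mathcal A$ were a test for mixing, then $F(\omega,L)\in\mathcal A$ a.e. By Fubini's theorem, the kernel $(f_{Lt})$ would pass the test for some invertible $L$, a contradiction.

A stationary max-stable field with spectral process $Y$ is mixing if and only if $\mathbb E[Y(t)\wedge Y(0)]\to0$ [Dombry and Kabluchko (2017), Theorem 2]. This holds for $Y=F^\alpha$ by (6.1). It fails for $Y(t)=f_{Lt}^\alpha$ because $\gamma(Lt_n)$ is bounded. The same contradiction results. $\square$

To state the main theorem, suppose that $G$ is not compact and partition $\mathcal P$ as follows:

$$\begin{aligned}
\mathcal P_1&=\{p\in\mathcal P_I:H(p)\text{ is compact}\},\\
\mathcal P_2&=\{p\in\mathcal P_I:H(p)=G\},\\
\mathcal P_3&=\{p\in\mathcal P_I:H(p)\ne G\text{ has finite covolume}\},\\
\mathcal P_4&=\mathcal P_I\setminus(\mathcal P_1\cup\mathcal P_2\cup\mathcal P_3),\\
\mathcal P_5&=\{p\notin\mathcal P_I:\eta_0(p)>0\},\\
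\mathcal P_6&=\{p\notin\mathcal P_I:\eta_0(p)=0\}.
\end{aligned}$$

These sets are Borel by Proposition 4.1. (For compact $G$, that proposition and Theorem 4.1 show that every field is a mixed moving average.)

THEOREM 6.2. *Let $X$ be a field on a noncompact second countable locally compact group, with any representation* (1.1). *Then $X$ is a mixture* (1.3) *of indecomposable fields, with a unique mixing measure $m_X$. Put*

$$S_i=\{s:[f(s)]\in\mathcal P_i\},\qquad X^{(i)}(t)=\int_{S_i}f_t(s)M(ds).$$

*Then the $X^{(i)}$ are independent stationary fields, $X\stackrel d=X^{(1)}+\dots+X^{(6)}$, and:*

1. *$X^{(1)}$ is a mixed moving average, that is, of the form* (4.2) *with $\beta\equiv1$.*
2. *$X^{(2)}$ is harmonizable, that is, of the form $\int\chi(t)M(d\chi)$ over the continuous homomorphisms $\chi:G\to\mathbb U$.*
3. *$X^{(3)}$ is of the form* (4.2), *with stabilizers $H(x(v,\cdot))$ that are proper and of finite covolume.*
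4. *$X^{(4)}$ is of the form* (4.2), *with stabilizers that are neither compact nor of finite covolume.*
5. *$X^{(5)}$ is positive and has no nonzero mixed induced moving average as a summand.*
6. *$X^{(6)}$ is null and has no such summand.*

*Any decomposition of $X$ into independent fields with properties* 1–6 *agrees with this one in law. Moreover, a single sample path of $X$ almost surely determines the laws of $X^{(1)}$, $X^{(4)}$ and $X^{(6)}$.*

PROOF. The first assertion is Theorem 3.1. By ergodicity and Lemma 2.1, each $z\in Z$ is carried by exactly one $\mathcal P_i$. This defines a Borel partition $Z_1,\dots,Z_6$ of $Z$, and $S_i=\{s:\Pi([f(s)])\in Z_i\}$ a.e. By Theorem 3.1(d), $X^{(i)}$ is stationary with mixing measure $m_X|_{Z_i}$. The $X^{(i)}$ are independent because the $S_i$ are disjoint.

We check that a field has property $i$ exactly when its mixing measure is carried by $Z_i$.

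- For $i=3,4$ this is Theorem 4.1, since stabilizers along an orbit are conjugate.
- For $i=1$, use also Proposition 4.1(a). The cutoff can be replaced by the constant $1/\int|x(z,\cdot)|^\alpha d\lambda$, which is then absorbed into $\mu$.
- For $i=2$, if $x^g=\chi(g)x$ for all $g$, then $\chi$ is a continuous homomorphism, and $x$ is a multiple of $\chi$ by Fubini's theorem. Admissibility means $|\chi|=1$. So $\chi\mapsto[\chi]$ is a Borel isomorphism onto $\mathcal P_2$, and the spectral measure serves as the control measure.
- For $i=5,6$, use Theorems 3.1(a) and 4.1.

Uniqueness now follows from the additivity of mixing measures. By Proposition 4.1(b), $Z_0=Z_1\cup Z_4\cup Z_6$. Apply (1.5) to a countable dense set of families $(\theta_k,t_k)$. By continuity, one path determines the law of $X^0$, and hence $m_X|_{Z_0}$. $\square$

REMARK 6.1. Let $G=\mathbb Z$ or $\mathbb R$. Every nontrivial closed subgroup has compact quotient, so $X^{(4)}=0$. By Proposition 4.1(c), the periodic component set $\{s:H(f(s))\ne\{0\}\}$ of Pipiras and Taqqu (2004) equals $S_2\cup S_3$ a.e. For $H=q\mathbb Z$ and $\beta=1_{[0,q)}$, the kernel in (1.4) is $\chi(q)^nx(v+t-nq)$ with $n=\lfloor(v+t)/q\rfloor$, which is their canonical form. Thus (1.2) is recovered with

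$$X^D=X^{(1)},\qquad X^F=X^{(2)},\qquad X^L=X^{(3)},\qquad X^{C\setminus P}=X^{(5)}+X^{(6)}.$$

REMARK 6.2. The last assertion of Theorem 6.2 fails for each of the other three components, already on $\mathbb R$. Take $X$ to be a constant S$\alpha$S process, or $\int_0^{2\pi}\cos(v+t)M(dv)$, or a sub-Gaussian process built on an ergodic Gaussian process. These have properties 2, 3 and 5, respectively; for the last, see Pipiras and Taqqu (2004), Example 6.1. In each case $X$ and $2X$ have equivalent laws, because the stable amplitudes have positive densities on $\mathbb R$, $\mathbb R^2$ and $(0,\infty)$, respectively.

## APPENDIX A

**Kernels and spectral measures.** The facts in this appendix are of a standard kind. We prove them in the generality used above.

LEMMA A.1. *There is a bounded Borel $w>0$ with $\int w\,d\lambda=1$ such that, for each compact $K$, $w(gt)\le C_Kw(t)$ for all $g\in K$ and $t\in G$. The action $(x,g)\mapsto x^g$ on $E$ is jointly continuous.*

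PROOF. Let $G_0$ be a countable dense subgroup and $O$ a relatively compact open neighborhood of $e$. Take $a:G_0\to(0,1)$ with sum less than $1$, and put $b=\sum_{n\ge0}a^{*n}$. Then $b$ is summable and $b(\gamma'\gamma)\ge a(\gamma')b(\gamma)$. The function $w=\sum_\gamma b(\gamma)1_{O\gamma}$ is positive, bounded and integrable. Cover $K^{-1}O$ by finitely many sets $O\gamma_j$. Then

$$w(gt)\le\sum_j\sum_\gamma b(\gamma)1_{O\gamma_j\gamma}(t)\le w(t)\sum_ja(\gamma_j)^{-1},\qquad g\in K.$$

Normalize $w$. The inequality shows that $w$ is locally bounded below and that the operators $x\mapsto x^g$ are locally uniformly bounded. Continuity follows from the density of $C_c(G)$ in $E$. $\square$

Call a jointly measurable kernel *regular* if $t\mapsto f_t$ is bounded and continuous in $L^\alpha(\nu)$.

LEMMA A.2. *Every kernel of a stationary field is regular.*

PROOF. The pseudometric $d(t,t')=(\int|f_t-f_{t'}|^\alpha d\nu)^{1\wedge(1/\alpha)}$ is measurable, separable and left invariant. For each $\epsilon>0$, some $d$-ball $B$ of radius $\epsilon$ has positive Haar measure. By the Steinhaus–Weil theorem, $B^{-1}B$ is a neighborhood of $e$, and $d(e,\cdot)\le2\epsilon$ on it. $\square$

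LEMMA A.3. *Two regular kernels $f$ and $f'$ define the same law if and only if $\sigma_f=\sigma_{f'}$.*

PROOF. Suppose $\sigma_f=\sigma_{f'}$. For Borel $B\subset G^n$, the function $x\mapsto\int_B|\sum_k\theta_kx(t_k)|^\alpha d\lambda^n$ is $N(x)$ times a function of $[x]$. Its integrals over the sections of $f$ and of $f'$ therefore agree. Hence the scale parameters agree for a.e. $(t_1,\dots,t_n)$, and by continuity for all.

Conversely, suppose that the laws agree. Let $\omega$ be the $\mathbb U$-invariant measure on $\mathbb K\setminus\{0\}$ with $\omega\{|c|>r\}=r^{-\alpha}$. For a sequence $(t_k)$, consider the image of $\nu\otimes\omega$ under $(s,c)\mapsto(cf_{t_k}(s))_k$. Away from the origin, its finite-dimensional projections are a fixed multiple of the Lévy measures of the field. The images for $f$ and $f'$ thus agree on each set $\{|y_k|>\epsilon\}$, where they are finite, and so on $\mathbb K^{\mathbb N}\setminus\{0\}$.

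To $x\in E$ attach the image of $w\lambda$ under $t\mapsto(t,x(t))$. This assignment is continuous and injective, so it has a Borel range and a Borel inverse. For $y\in\mathbb K^{\mathbb N}$, let $\Phi(y)=x$ if the empirical measures of $(t_k,y_k)$ converge to the measure attached to $x$, and $\Phi(y)=0$ if there is no such $x$. Then $\Phi$ is Borel and $\Phi(0)=0$.

Draw the $t_k$ independently from $w\lambda$. By the law of large numbers and Fubini's theorem, some realization satisfies $\Phi((cf_{t_k}(s))_k)=cf(s)$ a.e., and likewise for $f'$. Hence the image $\Lambda$ of $\nu\otimes\omega$ under $(s,c)\mapsto cf(s)$ agrees on $E\setminus\{0\}$ with its analogue for $f'$. Finally, $\sigma_f(A)=\Lambda\{x:N(x)>1,\ [x]\in A\}$. $\square$

## APPENDIX B

**Integration over coset spaces.** Let $H$ be a closed subgroup with right Haar measure $\lambda_H$. Define $\delta_H$ by $\lambda_H(hA)=\delta_H(h)\lambda_H(A)$. Then $\int\Phi(h^{-1})\delta_H(h)^{-1}\lambda_H(dh)=\int\Phi\,d\lambda_H$. For Borel $b\ge0$ on $G$, put

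$$b^\sharp(g)=\int_Hb(hg)\,\lambda_H(dh),\tag{B.1}$$

which is a function on $H\backslash G$. A *cutoff* is a Borel $\beta\ge0$ with $\beta^\sharp=1$ a.e. There is a continuous cutoff with $\beta^\sharp\equiv1$, known as a Bruhat function [Reiter and Stegeman (2000), Chapter 8].

Suppose that $\psi\ge0$ satisfies $\psi(h\,\cdot)=\delta_H(h)\delta_G(h)^{-1}\psi$ a.e. for each $h\in H$. Tonelli's theorem and the substitution $g\mapsto h^{-1}g$ give, for Borel $b_1,b_2\ge0$,

$$\int\psi\,b_1b_2^\sharp\,d\lambda=\iint\psi(g)\,b_1(h^{-1}g)\,b_2(g)\,\delta_H(h)^{-1}\lambda_H(dh)\lambda(dg)=\int\psi\,b_1^\sharp b_2\,d\lambda.\tag{B.2}$$

Consequently $I_H(\psi)=\int\psi\beta\,d\lambda$ is the same for all cutoffs $\beta$. Right translates of cutoffs are cutoffs, so $I_H(\psi(\cdot\,u))=I_H(\psi)$ for all $u\in G$. Taking $b_1=\beta$ and $b_2=1$ in (B.2) shows that $I_H(\psi)=0$ only if $\psi=0$ a.e.
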